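\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mF}{\mathcal F}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mD}{\mathcal D}
\newcommand{\mV}{\mathcal V}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\size}{\mathsf{size}}

\begin{document}
\title{Approximating $k$-Median via Greedy Deletion and Pipage Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Svensson that $k$-median has a
$(1+\sqrt3+\epsilon)$-approximation algorithm with running time $n^{O(1/\epsilon^2)}$. As in their
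work, we open a few facilities too many and then remove the surplus. Both stages become much simpler.

First, the surplus can be removed without making the instance sparse. One use of the triangle
inequality shows that either some facility is cheap to delete, or almost all open facilities lie
next to optimal ones.

Second, a bi-point solution can be rounded by one deterministic loop, which performs pipage steps on
a quadratic polynomial. The loop treats all bi-point solutions and all stars alike, and its loss is a
telescoping sum.
\end{abstract}

\section{Introduction}

A city that can afford $k$ library branches would like to place them so that its residents, on
average, live as near to a branch as possible. This is the $k$-median problem. An instance consists
of a set $\mF$ of facilities, a set $\mC$ of clients, a metric $d$ on the $n$ points of
$\mF\cup\mC$, and an integer $k\ge1$. We look for a set $\mS\subseteq\mF$ of at most $k$ facilities
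that minimizes $\cost(\mS)=\sum_{j\in\mC}d(j,\mS)$, where $d(j,\mS)=\min_{i\in\mS}d(j,i)$.

Charikar et al.~\cite{CGTS} obtained the first constant ratio. Jain and Vazirani~\cite{JV} reached
$6$ by computing and then rounding a \emph{bi-point solution}, a convex combination of two sets of
facilities whose average size is $k$. Jain, Mahdian and Saberi~\cite{JMS} found cheaper bi-point
solutions, which gave $4$, and the local search of Arya et al.~\cite{Arya} gave $3+\epsilon$. Li and
Svensson~\cite{LS} were the first to go below $3$. They rounded a bi-point solution to $k+O(1)$
facilities, and they proved a general reduction that removes a constant surplus at almost no cost.

Better ratios are known today, but their proofs are longer. Refined bi-point rounding gives
$2.675+\epsilon$~\cite{BPRST} and $2.613$~\cite{GPST}. Iterative randomized rounding gives
$2+\epsilon$~\cite{Iter1}, $1.9999$~\cite{Iter2} and, according to a recent preprint, the optimal
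$1+2/e+\epsilon$~\cite{OAI}. All five papers finish with the reduction of~\cite{LS}. The ratios
$2+\epsilon$ of~\cite{CGLSS} and $1.95$ of~\cite{Buhai} rest instead on elaborate algorithms for
stable instances. Our aim is to make the ratio $1+\sqrt3+\epsilon$ easy to prove, with the reduction
included.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{LS}.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1]$, a $(1+\sqrt3+\epsilon)$-approximate solution to a $k$-median instance
can be computed deterministically in time $n^{O(1/\epsilon^2)}$.
\end{theorem}

Like~\cite{LS}, we start from the bi-point solution of~\cite{JMS}. We use no other earlier result,
and the appendix recalls the proof of that one. The simplification lies in two places.

The first is the reduction. Li and Svensson enumerate many sub-instances, prove by a ball-packing
argument that one of them is \emph{sparse}, and run their rounding algorithm on each. Sparsity is
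what lets them bound the cost of deleting a facility. We show that this whole stage can be dropped:
on every instance, a suitable bound follows from the triangle inequality
(Lemma~\ref{lem:delete}). We keep their notion of a determined facility and their idea of guessing
the remaining ones. Greedy deletion for $k$-median was studied by Chrobak, Kenyon and
Young~\cite{CKY}. The principle that centers are cheap to delete unless they are closely paired with
centers of another solution appears, for other purposes, in~\cite{CKM,FLNS}. A related principle
underlies the approximation scheme for stable instances in~\cite{ABS}.

The second is the rounding. Li and Svensson distinguish three ranges of the bi-point coefficient. One
range uses a knapsack LP. Another uses a random procedure that separates large stars from small ones,
groups the small ones by size, and needs an analysis of correlations and a derandomization. We keep
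their stars and their estimate of a client's cost, but we view the estimate as a polynomial and apply
the pipage steps of Ageev and Sviridenko~\cite{AS} to it. The polynomial curves in the wrong direction
for pipage rounding. We cope with this by always moving the two variables that interact least
(Lemma~\ref{lem:pipage}). The closest earlier work is the nearly independent randomized rounding of
Byrka et al.~\cite{BPRST} and of Harris et al.~\cite{HPST}. The latter also leaves a few variables
fractional, and yields a $(1+\sqrt3+\epsilon)$-pseudo-approximation even for knapsack median. Our
choice of pair takes the place of their near-independence theorems.

\subsection{Preliminaries}

A \emph{pseudo-solution} is any set of facilities, and a \emph{solution} is one of size at most $k$.
We fix an optimal solution $\OPT$ and write $\opt$ for its cost. We assume $k<|\mF|$ and $\opt>0$,
since otherwise an optimal solution is easy to find. Ties are broken in a fixed way, and
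$d(j,\emptyset)=\infty$.

\begin{theorem}[\cite{JMS}]\label{thm:jms}
In polynomial time one can compute nonempty sets $\mF_1,\mF_2\subseteq\mF$ with
$|\mF_1|\le k<|\mF_2|$, and numbers $a,b\ge0$ with $a+b=1$, such that
\[
a|\mF_1|+b|\mF_2|=k\qquad\text{and}\qquad a\,\cost(\mF_1)+b\,\cost(\mF_2)\le2\,\opt .
\]
\end{theorem}

\subsection{Overview of the Algorithm}

The two stages are described by the next two theorems, which we prove in
Sections~\ref{sec:reduce} and~\ref{sec:round}. Throughout, $\rho:=1+\sqrt3$.

\begin{theorem}\label{thm:reduce}
Given a pseudo-solution $\mT$ with $|\mT|\le k+c$ and an integer $t\ge1$, one can compute in time
$n^{O(t)}$ a solution of cost at most
\[
\max\bigl\{2\,\opt,\ (1+6/t)^c\,(\cost(\mT)+\opt)-\opt\bigr\}.
\]
\end{theorem}

\begin{theorem}\label{thm:round}
Given an integer $m\ge1$, one can compute in polynomial time a pseudo-solution with at most $k+2m$
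facilities and cost at most $(\rho+8/m)\,\opt$.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Apply Theorem~\ref{thm:round} with $m=\lceil32/\epsilon\rceil$, and pass its output to
Theorem~\ref{thm:reduce} with $c=2m$ and $t=12m^2$. This takes time $n^{O(1/\epsilon^2)}$. Since
$(1+6/t)^c\le e^{1/m}\le1+2/m$ and $2<\rho<3$, the approximation ratio is at most
\[
\Bigl(1+\frac2m\Bigr)\Bigl(\rho+1+\frac8m\Bigr)-1\le\rho+\frac{32}m\le\rho+\epsilon .
\tag*{$\square$}
\]

\section{Removing the surplus facilities}\label{sec:reduce}

Algorithm~\ref{alg:reduce} deletes facilities greedily until $k$ remain. Before each deletion it also
tries to finish at once. It guesses a set $\mD\subseteq\mT$ of facilities that lie next to optimal
ones, guesses the rest $\mV$ of the optimal solution, and moves each facility of $\mD$ to the best
location for its clients.

\begin{algorithm}[ht]
\caption{From a pseudo-solution $\mT$ to a solution.}\label{alg:reduce}
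\begin{algorithmic}[1]
\WHILE{$|\mT|>k$}
\FORALL{$\mD\subseteq\mT$ and $\mV\subseteq\mF$ with $|\mT\setminus\mD|<t$, $|\mV|<t$ and
$|\mD|+|\mV|\le k$}
\STATE for $i\in\mD$, let $\mC_i$ be the set of clients whose nearest facility in $\mD$ is $i$
\STATE for $i\in\mD$, let $f_i\in\mF$ minimize $\sum_{j\in\mC_i}d(j,\mV\cup\{f_i\})$
\STATE record the solution $\mV\cup\{f_i:i\in\mD\}$
\ENDFOR
\STATE delete from $\mT$ a facility $i$ that minimizes $\cost(\mT\setminus\{i\})$
\ENDWHILE
\STATE record $\mT$, and return the cheapest recorded solution
\end{algorithmic}
\end{algorithm}

Consider $\mT$ at the start of an iteration of the while loop, so that $|\mT|>k\ge1$. The following
notion from~\cite{LS} is used only in the analysis.

\begin{definition}
For $i\in\mT$ let $\ell_i=d(i,\OPT)$ and $L_i=d(i,\mT\setminus\{i\})$. Call $i$ \emph{determined} if
$6\ell_i<L_i$, and \emph{undetermined} otherwise.
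\end{definition}

\begin{lemma}\label{lem:delete}
If at least $t$ facilities of $\mT$ are undetermined, then some $i\in\mT$ satisfies
\[
\cost(\mT\setminus\{i\})\le\cost(\mT)+\frac6t\,(\cost(\mT)+\opt).
\]
\end{lemma}

\begin{lemma}\label{lem:guess}
If fewer than $t$ facilities of $\mT$ are undetermined, then the iteration records a solution of
cost at most $2\,\opt$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:reduce}.}
There are at most $\min\{c,n\}$ iterations, and each takes time $n^{O(t)}$. If
Lemma~\ref{lem:guess} applies to one of them, the output costs at most $2\,\opt$. Otherwise, by
Lemma~\ref{lem:delete}, each iteration multiplies $\cost(\mT)+\opt$ by at most $1+6/t$, and the final
$\mT$ meets the second bound. \qed

\subsection{Proof of Lemma~\ref{lem:delete}: many undetermined facilities}

Let $i$ be undetermined, and let $j$ be a client whose nearest facility in $\mT$ is $i$. If $i$ is
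deleted, then $j$ can use the facility of $\mT\setminus\{i\}$ nearest to $i$, at an extra cost of at
most
\[
L_i\le6\,d(i,\OPT)\le6\bigl(d(j,\mT)+d(j,\OPT)\bigr).
\]
Each client is served by one facility of $\mT$. So the increases
$\cost(\mT\setminus\{i\})-\cost(\mT)$, summed over the undetermined $i$, total at most
$6(\cost(\mT)+\opt)$. The smallest of them is at most a $1/t$ fraction of this. \qed

\subsection{Proof of Lemma~\ref{lem:guess}: few undetermined facilities}

Let $\mD$ be the set of determined facilities. For $i\in\mD$ let $o_i$ be the facility of $\OPT$
nearest to $i$, and put $\mV=\OPT\setminus\{o_i:i\in\mD\}$. Any two distinct $i,i'\in\mD$ satisfy
\begin{equation}\label{eq:far}
6\max\{\ell_i,\ell_{i'}\}<d(i,i'),
\end{equation}
and in particular $o_i\ne o_{i'}$. Hence $|\mD|+|\mV|=|\OPT|\le k<|\mT|$, which gives
$|\mV|<|\mT\setminus\mD|<t$. The algorithm therefore tries the pair $(\mD,\mV)$.

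If $\mD=\emptyset$, it records $\OPT$. Otherwise, by the choice of the $f_i$, the recorded solution
costs at most $\sum_{i\in\mD}\sum_{j\in\mC_i}d(j,\mV\cup\{o_i\})$. Fix $j\in\mC_i$ and let
$r=d(j,\OPT)$. It suffices to show that $d(j,\mV\cup\{o_i\})\le2r$. This is clear unless $\OPT$
serves $j$ by $o_{i'}$ for some $i'\in\mD\setminus\{i\}$. In that case let
$\ell=\max\{\ell_i,\ell_{i'}\}$. Since $j\in\mC_i$,
\[
d(j,i)\le d(j,i')\le r+\ell .
\]
Now~\eqref{eq:far} gives $6\ell<d(i,i')\le2(r+\ell)$, so $2\ell<r$. Thus
$d(j,o_i)\le d(j,i)+\ell\le r+2\ell\le2r$. \qed

\section{Rounding a bi-point solution with $2m$ surplus facilities}\label{sec:round}

We now prove Theorem~\ref{thm:round}. Take $\mF_1,\mF_2,a,b$ from Theorem~\ref{thm:jms}. For $s=1,2$
write $d_s(j)=d(j,\mF_s)$ and $d_s=\cost(\mF_s)$, so that $ad_1+bd_2\le2\,\opt$.

Following~\cite{LS}, attach each facility of $\mF_2$ to its nearest facility in $\mF_1$. The
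facilities attached to $i\in\mF_1$ form the set $S_i$, possibly empty, of \emph{leaves} of the
\emph{star} with \emph{center} $i$. The \emph{leaf of a client} $j$ is its nearest facility in
$\mF_2$. Let $v_j$ be the center to which this leaf is attached, and let $u_j$ be the facility of
$\mF_1$ nearest to $j$. The leaf of $j$ is within $d_1(j)+d_2(j)$ of $u_j$, and hence also of $v_j$.
Therefore
\begin{equation}\label{eq:backup}
d(j,v_j)\le d_1(j)+2d_2(j).
\end{equation}

Give each star a variable $x_i$. The value $0$ stands for opening its center, and the value $1$ for
opening all its leaves. For $x\in[0,1]^{\mF_1}$ define
\begin{align*}
\size(x)&=\sum_{i\in\mF_1}\bigl(1-x_i+x_i|S_i|\bigr),\\
\Phi(x)&=\sum_{j\in\mC}\Bigl(x_{v_j}\,d_2(j)+(1-x_{v_j})\bigl(d_1(j)+2x_{u_j}d_2(j)\bigr)\Bigr).
\end{align*}
For integral $x$, the term of $j$ pays for its leaf if $x_{v_j}=1$, otherwise for $u_j$ if
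$x_{u_j}=0$, and otherwise for $v_j$. The constant vector $x^0=(b,\dots,b)$ has
\[
\size(x^0)=k\qquad\text{and}\qquad\Phi(x^0)=ad_1+b(1+2a)d_2 .
\]
Call a coordinate \emph{fractional} if it lies strictly between $0$ and $1$.

\begin{lemma}\label{lem:pipage}
In polynomial time one can find $x\in[0,1]^{\mF_1}$ with at most $m$ fractional coordinates such
that $\size(x)=k$ and $\Phi(x)\le\Phi(x^0)+4d_2/m$.
\end{lemma}

\begin{lemma}\label{lem:open}
Given $x\in[0,1]^{\mF_1}$ with at most $m$ fractional coordinates, in polynomial time one can find a
pseudo-solution $\mT$ with $|\mT|\le\size(x)+2m$ and $\cost(\mT)\le\Phi(x)$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:round}.}
The two lemmas give a set $\mT$ of at most $k+2m$ facilities with $\cost(\mT)\le\Phi(x^0)+4d_2/m$.
Return the cheaper of $\mT$ and $\mF_1$. If $d_1\le d_2$, then $d_1\le2\,\opt$ and we are done.
Otherwise $d_2\le2\,\opt$, so it remains to show that $\min\{d_1,\Phi(x^0)\}\le\rho\,\opt$. A minimum
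is at most a weighted average, so
\[
\min\{d_1,\Phi(x^0)\}\le\frac{2a^2d_1+\Phi(x^0)}{1+2a^2}
=\frac{1+2a}{1+2a^2}\,(ad_1+bd_2)\le\frac{2(1+2a)}{1+2a^2}\,\opt\le\rho\,\opt .
\]
The last step holds because $\rho(1+2a^2)-2(1+2a)=2\rho\,(a-1/\rho)^2\ge0$. \qed

\subsection{Proof of Lemma~\ref{lem:pipage}: moving the lightest pair}

For distinct $p,q\in\mF_1$, let $w_{pq}$ be the sum of $d_2(j)$ over the clients with
$\{u_j,v_j\}=\{p,q\}$. The weights of all unordered pairs add up to at most $d_2$. Start from $x=x^0$,
and repeat the following step while the number $r$ of fractional coordinates exceeds $m$.

Choose two fractional coordinates $p,q$ with the smallest weight, so that $w_{pq}\le d_2/\binom r2$.
Choose a nonzero vector $z$ supported on $\{p,q\}$ with $(|S_p|-1)z_p+(|S_q|-1)z_q=0$. Negate $z$ if
necessary so that $\nabla\Phi(x)\cdot z\le0$. Scale it by the largest positive factor that keeps
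$x+z$ in $[0,1]^{\mF_1}$, and replace $x$ by $x+z$.\footnote{If one of the two stars has exactly one
leaf, let $z$ move only that coordinate. Then every $(|S_i|-1)x_i$ remains an integer multiple of
$1/(|\mF_2|-|\mF_1|)$, and all numbers have polynomial length.}

The step preserves $\size(x)$ and makes $x_p$ or $x_q$ integral, so $r$ decreases. The polynomial
$\Phi$ is affine apart from the terms $-2d_2(j)x_{u_j}x_{v_j}$. Hence
\[
\Phi(x+z)-\Phi(x)=\nabla\Phi(x)\cdot z-2\sum_{j\in\mC}d_2(j)\,z_{u_j}z_{v_j}
\le2w_{pq}\le\frac{4d_2}{r(r-1)} .
\]
For the first inequality, note that $z_{u_j}z_{v_j}\ge-1$ if $\{u_j,v_j\}=\{p,q\}$, and that for
every other client this product is zero or a square. Each value of $r$ occurs at most once, so the
total increase is at most $\sum_{r>m}\frac{4d_2}{r(r-1)}=4d_2/m$. \qed

\subsection{Proof of Lemma~\ref{lem:open}: opening the facilities}

Write $R_j=d_1(j)+2x_{u_j}d_2(j)$. Define the \emph{gain} of a leaf as the sum of
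$\max\{0,R_j-d_2(j)\}$ over the clients $j$ whose leaf it is. In each star $i$, open the
$\lceil x_i|S_i|\rceil$ leaves of largest gain, and open the center if $x_i<1$. A star opens at most
$1-x_i+x_i|S_i|$ facilities if $x_i$ is integral, and at most two more than that otherwise. This
proves the bound on $|\mT|$.

For the cost, fix a star $i$ and consider the clients with $v_j=i$. If $x_i=1$, each pays at most
$d_2(j)$, which is its term in $\Phi(x)$. So let $x_i<1$. Then each of these clients has an open
center within distance $R_j$: it is $u_j$ if $x_{u_j}<1$, and it is $v_j$, by~\eqref{eq:backup}, if
$x_{u_j}=1$. A client whose leaf is open pays at most $\min\{R_j,d_2(j)\}$, and the opened leaves
carry at least an $x_i$ fraction of the total gain of $S_i$. Together these clients thus pay at most
\[
\sum_{j:\,v_j=i}\bigl(R_j-x_i\max\{0,R_j-d_2(j)\}\bigr)
\le\sum_{j:\,v_j=i}\bigl(x_id_2(j)+(1-x_i)R_j\bigr),
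\]
which is the sum of their terms in $\Phi(x)$. \qed

\section{Discussion}

The constant $6$ in Section~\ref{sec:reduce} was chosen for convenience. With any $\kappa>2$ in its
place, the same proofs give $\kappa/t$ in Lemma~\ref{lem:delete}, and they give
$(\kappa-2)\ell<2r$, hence the ratio $1+4/(\kappa-2)$, in Lemma~\ref{lem:guess}. For a fixed
$\alpha>1$, take $\kappa=2+4/(\alpha-1)$ and let $t$ be a large enough multiple of $c/\epsilon$. Then
any set of $k+c$ facilities of cost at most $\alpha\,\opt$ can be turned into a solution of cost at
most $(\alpha+\epsilon)\,\opt$ in time $n^{O(c/\epsilon)}$. This recovers the general reduction
of~\cite{LS}, with a single call to the pseudo-approximation algorithm on the original instance.
Section~\ref{sec:reduce} can therefore also serve as the last step of the $k$-median algorithms
in~\cite{BPRST,GPST,Iter1,Iter2,OAI}. It would be interesting to know whether a deterministic loop as
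short as that of Lemma~\ref{lem:pipage} can reach the ratio $2+\epsilon$ with $k+O_\epsilon(1)$
facilities.

\appendix
\section{Proof of Theorem~\ref{thm:jms}: the bi-point solution}

Nothing in this appendix is new. The greedy algorithm and its analysis are due to Jain et
al.~\cite{JMS,JMMSV} (see also~\cite{CGLSS}), and the search over prices is due to Jain and
Vazirani~\cite{JV}. Scale the distances to integers, so that $\opt\ge1$. For any price $\lambda\ge0$
we construct a nonempty set $\mS$ with
\begin{equation}\label{eq:lmp}
\cost(\mS)+\lambda|\mS|\le(2-1/n)\,\opt+\lambda k .
\end{equation}

For $\lambda=0$ take $\mS=\mF$. For $\lambda>0$, start from $\mS=\emptyset$ and let a clock $\tau$ run
from $0$. Client $j$ has the budget $\beta_j=\min\{\tau,d(j,\mS)\}$ and offers
$\max\{0,\beta_j-d(i,j)\}$ to each facility $i$. Whenever the offers to a facility total $\lambda$,
add it to $\mS$ and update all offers. Thus no facility is ever offered more than $\lambda$. Let
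$\tau_j$ be the first time at which $\tau\ge d(j,\mS)$, and stop once this has happened for all
clients. The quantity $\sum_j\beta_j+\lambda|\mS|$ is unchanged by an opening, and between openings it
grows at rate $|\{j:\tau<\tau_j\}|$. So at the end $\cost(\mS)+\lambda|\mS|=\sum_j\tau_j$.

Let $A\neq\emptyset$ be the set of clients that $\OPT$ serves by a facility $i$, and let
$\Delta=\sum_{j\in A}d(i,j)$. For $h\in A$, consider time $\tau_h$, before any opening at that time.
Every $j$ with $\tau_j\ge\tau_h$, including $h$, has $d(j,\mS)\ge\tau_h$ and so $\beta_j=\tau_h$.
Every other $j$ has $\beta_j\ge\tau_h-d(j,h)$. Hence
\[
\lambda\ge\sum_{j\in A}\bigl(\beta_j-d(i,j)\bigr)
\ge|A|\,\tau_h-\Delta-\sum_{j\in A:\,\tau_j<\tau_h}\bigl(d(i,j)+d(i,h)\bigr).
\]
Sum over $h\in A$. Each unordered pair $\{j,h\}$ occurs at most once, so the last sums total at most
$(|A|-1)\Delta$. Dividing by $|A|$ gives $\sum_{h\in A}\tau_h\le\lambda+(2-1/n)\Delta$, and summing
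over the facilities of $\OPT$ gives~\eqref{eq:lmp}.

At the price $\lambda=2n\max d\ge2\,\opt$, inequality~\eqref{eq:lmp} forces $|\mS|\le k$, while at
price $0$ we have $|\mS|>k$. Bisection therefore finds prices $\lambda_2<\lambda_1\le\lambda_2+1/n^2$
whose sets satisfy $|\mF_1|\le k<|\mF_2|$. Define $a,b$ by $a+b=1$ and $a|\mF_1|+b|\mF_2|=k$. Then
$a(k-|\mF_1|)=b(|\mF_2|-k)\le n$, and~\eqref{eq:lmp} yields
\[
a\,\cost(\mF_1)+b\,\cost(\mF_2)\le(2-1/n)\,\opt+(\lambda_1-\lambda_2)\,n\le2\,\opt .
\tag*{$\square$}
\]

\end{document}
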